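# Power Limits for Atom-Based Quantum Sensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** An atomic sensor is normally held far from thermal equilibrium, and holding it there costs power. The standard quantum limit and its extensions to entangled atoms count atoms and time, but not this cost. We prove that two-level atoms with coherence time $T_2$ obey $F\le T_2^2\Sigma/2$, where $F$ is the quantum Fisher information for a frequency shift and $\Sigma$ is the entropy produced by relaxation. The bound holds for any atom number, entanglement, feedback or error correction, and its constant is optimal at every temperature. For general atoms we reduce the exact asymptotic trade-off between sensitivity and dissipation to a one-atom problem, which we solve in several cases. A finite least-squares test decides whether any bound $F\le C\Sigma$ exists. Spin-1 atoms under purely longitudinal field noise have no such bound: they approach their ultimate sensitivity with vanishing dissipation per atom.

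## I. ATOM-BASED SENSORS ON A POWER BUDGET

Portable atomic sensors are judged by their power consumption as well as their sensitivity. Brown and Walker [1] benchmark sensitivity with the standard quantum limit (SQL). For a quantity $S$ that shifts an energy splitting $E$, it reads

$$\delta S\sim\frac{\partial S}{\partial E}\frac{\hbar}{\sqrt{NT_2}}. \tag{1}$$

They treat power separately, as a constraint on the hardware. This leaves room for the hope that more atoms, or better quantum control, could give any desired sensitivity at a fixed power.

We show that this is impossible for two-level atoms. A sensor that consumes free energy at mean rate $P$, in surroundings at temperature $T$, obeys

$$\boxed{\;\delta S\ \ge\ \left|\frac{\partial S}{\partial E}\right|\frac{\hbar}{T_2}\sqrt{\frac{2k_BT}{P}}\;} \tag{2}$$

for every $N$. In effect, the atom number in Eq. (1) is capped at $PT_2/2k_BT$. Table I summarizes this limit and its extensions.

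| Atom and relaxation | Optimal $F/N\tau$ at $\Sigma/N\tau=s$ | Section |
|---|---|---|
| Two levels, any $T_1$, $T_2$, $T$ | $\le T_2^2s/2$, tight as $s\to0$ | III B |
| Two levels, pure dephasing | $T_2p^2/2$, with $p\,\mathrm{artanh}\,p=sT_2$ | III C |
| Two levels, symmetric spin flips | $2T_1q^2$, with $q\,\mathrm{artanh}\,q=sT_1$ | III C |
| Spin $J\ge1$, longitudinal noise only | $T_2/2$ for every $s>0$ | V B |
| Spin $J$, transverse noise of strength $\gamma$ | $\le 2s/\gamma^2$ | V B |

TABLE I. Information per atom per unit time, for a run of duration $\tau$. Upper bounds hold for every $N$. The optima are approached as $N\to\infty$.

### A. Definition

*a. Atoms.* Each of the $N$ atoms has $d$ levels and evolves under

$$\dot\rho=-i\omega[H,\rho]+\mathcal D\rho,\qquad \mathcal D\rho=\sum_{j=1}^r\Big(L_j\rho L_j^\dagger-\tfrac12\{L_j^\dagger L_j,\rho\}\Big). \tag{3}$$

The unknown is $\omega$, and $\mathcal D$ depends neither on $\omega$ nor on the controls. Relaxation is thermal. This means that there is a full-rank equilibrium state $\pi$, and that each jump $j$ has a reverse $\bar j$ with

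$$L_{\bar j}=e^{-s_j/2}L_j^\dagger,\qquad \pi L_j\pi^{-1}=e^{s_j}L_j. \tag{4}$$

Jump $j$ delivers entropy $s_j$ to the bath. We write $L_0=1$ and take $L_0,\dots,L_r$ linearly independent, as can always be arranged [2].

*b. Protocols.* A protocol may use any finite number of noiseless, finite-dimensional ancillas. It may use any initial state, any control Hamiltonian, and any finite sequence of instantaneous channels, all independent of $\omega$. Measurement records count as ancillas. Optical pumping, squeezing, feedback and error correction are therefore included, with continuous operations obtained by rapid alternation.

*c. Sensitivity.* The quantum Fisher information of the final state is

$$F=\sup_{O=O^\dagger}\big(2\,\partial_\omega\langle O\rangle-\langle O^2\rangle\big). \tag{5}$$

Every locally unbiased estimate has variance at least $1/F$ [3]. The sensitivity per $\sqrt{\rm Hz}$ thus obeys $\delta\omega\ge\sqrt{\tau/F}$, with $\delta E=\hbar\,\delta\omega$.

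*d. Cost.* Between control channels, the entropy of the atoms and ancillas changes, and each atom delivers entropy to the bath at rate $\mathrm{tr}[(\mathcal D\rho)\ln\pi]$. The sum of these contributions over the run is $\Sigma$, in units of $k_B$. By the second law, the controls can only add to the total entropy production. Hence

$$P\tau\ge k_BT\,\Sigma. \tag{6}$$

### B. Related Limits

The strongest established forms of Eq. (1) bound $F$ by a constant times $N\tau$, provided $H$ lies in the span of the operators $L_\mu^\dagger L_\nu$ [4–8]. The optimal constant is known and attainable [9]. Those results place no limit on dissipation. They correspond to the $s\to\infty$ endpoint of the curves derived here.

Energetic costs have been studied for noiseless estimation [10], for particular noisy GHZ-type protocols [11], and for phase estimation with an energy budget [12]. Chu and Cai [13] bound the heat of erasing a measurement record. Their bound is divided by the squared range of the signal generator, so it weakens as $N$ grows. Thermodynamic aspects of vapor magnetometers are discussed in Refs. [14, 15].

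Two lines of work are closest to ours. Yoshimura and Hamazaki [16] bound the dissipation needed to maintain a sensitive Gaussian steady state of one bosonic mode. For classical jump processes, response uncertainty relations bound sensitivity to rate changes by entropy production [17, 18]. The quantum version in Ref. [18] contains the jump rate instead of the entropy production. The results below concern the information accumulated about a Hamiltonian, with no restriction on the many-atom state or the protocol.

## II. QUANTUM SENSING WITH RELAXING ATOMS

Both information and entropy accumulate as sums of one-atom terms. We therefore study *pairs* $(\rho,\Lambda)$, in which $\rho$ is a full-rank state of one atom and a finite ancilla, and $\Lambda$ is Hermitian. We write $R=\sqrt\rho$ and use the Hilbert–Schmidt norm.

### A. Quantum State Evolution

For a pair, define $K_j=[L_j,\Lambda]$ and

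$$a=\langle i[H,\Lambda]\rangle,\qquad v=\sum_j\|K_jR\|^2,\qquad g=2a-v. \tag{7}$$

Optimizing the scale of $\Lambda$ turns $g$ into $a^2/v$. The generator $\mathcal L$ of Eq. (3) satisfies

$$\mathcal L^\dagger(\Lambda^2)-\{\Lambda,\mathcal L^\dagger\Lambda\}=\sum_jK_j^\dagger K_j, \tag{8}$$

and Hamiltonian terms cancel from the left side.

Now let $\rho$ be the state of the whole sensor, and define $\Lambda$ by $\partial_\omega\rho=\{\Lambda,\rho\}/2$. Then $\dot F=2\,\mathrm{tr}(\Lambda\,\partial_\omega\dot\rho)-\mathrm{tr}(\Lambda^2\dot\rho)$. Equation (8) gives the known growth law [8, 19]

$$\dot F=\sum_{i=1}^Ng_i, \tag{9}$$

where $g_i$ treats everything except atom $i$ as the ancilla.

### B. Decoherence

In the same way, $\dot\Sigma=\sum_i\sigma_i$, with the one-atom rate [20]

$$\sigma(\rho)=-\mathrm{tr}[(\mathcal D\rho)(\ln\rho-\ln\pi)].$$

Let $\rho$ have eigenvalues $r_n$. In its eigenbasis, define the forward and reverse fluxes $w=|(L_j)_{mn}|^2r_n$ and $\bar w=e^{-s_j}|(L_j)_{mn}|^2r_m$. Pairing each jump with its reverse gives the standard form [21]

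$$\sigma=\tfrac12\sum_{j,m,n}(w-\bar w)\ln(w/\bar w). \tag{10}$$

Since $(w-\bar w)\ln(w/\bar w)\ge4(\sqrt w-\sqrt{\bar w})^2$, we obtain

$$\sigma\ge2\sum_j\|\Delta_j(R)\|^2,\qquad \Delta_j(R)=L_jR-RL_{\bar j}^\dagger. \tag{11}$$

### C. Detection & Readout

Any pair can be turned into a sensor. The construction is a coherent version of comparing two nondemolition measurements of a collective spin [22].

**Lemma 1.** *Fix a pair, a duration $\tau$, and $\delta>0$. For all sufficiently large $N$, some protocol has $F\ge N\tau(g-\delta)$ and $\Sigma\le N\tau(\sigma+\delta)$.*

*Proof.* Divide the run into cycles of length $t$. Start each cycle with $\rho^{\otimes N}$ and a new $D$-level pointer in the uniform superposition. Apply

$$U=\sum_{k=1}^D|k\rangle\langle k|\otimes\exp\Big(iu_k\sum_i\Lambda^{(i)}\Big),\qquad u_k=\frac{\kappa k}{\sqrt N}.$$

Let the atoms evolve for time $t$, apply $U^\dagger$, and keep only the pointer. With $\mathcal E=e^{t\mathcal L}$, its matrix elements are $\chi(u_k,u_{k'})^N/D$, where

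$$\chi(u,u')=\big\langle e^{-iu'\Lambda}\,\mathcal E^\dagger(e^{i(u'-u)\Lambda})\,e^{iu\Lambda}\big\rangle.$$

Expanding to second order gives

$$\ln\chi=i(u'-u)m-\tfrac12(u'-u)^2v_t+i\beta(u'^2-u^2)+O(|u|^3+|u'|^3).$$

Here $\beta$ is real, $m=\langle\mathcal E^\dagger\Lambda-\Lambda\rangle$, and

$$v_t=\langle\mathcal E^\dagger(\Lambda^2)+\Lambda^2-\{\Lambda,\mathcal E^\dagger\Lambda\}\rangle-m^2.$$

By Eqs. (7) and (8), $\partial_\omega m=ta+O(t^2)$ and $v_t=tv+O(t^2)$.

A diagonal unitary on the pointer removes the $m$ and $\beta$ phases at the operating value of $\omega$. Let $A=\sum_{k<D}|k+1\rangle\langle k|$, and insert $O=\sqrt N(A-A^\dagger)/2i\kappa$ in Eq. (5). Using $AA^\dagger+A^\dagger A\le2$, we find

$$\liminf_{N\to\infty}\frac{F_{\rm cycle}}N\ge2\Big(1-\frac1D\Big)e^{-\kappa^2v_t/2}\,\partial_\omega m-\frac{1-(1-2/D)e^{-2\kappa^2v_t}}{2\kappa^2}.$$

Taking $D\to\infty$ and then $\kappa\to0$, the right side tends to $2\partial_\omega m-v_t=tg+O(t^2)$.

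Just after $U$, the total entropy is $N$ times that of $\rho$. The marginal of each atom with its ancilla tends to $\rho$ as $N\to\infty$. By subadditivity, the final entropy is at most $N$ times that of the evolved marginal, plus $\ln D$. The entropy delivered to the bath depends only on the marginals. Hence

$$\limsup_{N\to\infty}\Sigma_{\rm cycle}/N\le t\sigma+O(t^2).$$

The cycles are independent, so both quantities add. Choose $t$, $\kappa$, $D$ and $N$ in that order. ∎

With ideal controls, this protocol also saturates Eq. (6) to leading order in $N$. To reset the atoms and ancillas, thermalize them in a Hamiltonian whose Gibbs state is $\rho_t^{\otimes N}$, where $\rho_t=\mathcal E\rho$. Then carry them isothermally to $\rho^{\otimes N}$ [23].

The entropy produced by the reset is the relative entropy between the actual state and the product of $\rho_t^{\otimes N}$ with the pointer marginal. Dephasing the pointer changes the entropy by at most $\ln D$. It leaves a mixture of $N$-fold product states whose factors tend to $\rho_t$. The relative entropy is therefore $o(N)$. Erasing a pointer costs at most a further $\ln D$.

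### D. Sensitivity at Fixed Dissipation

For $s>0$, define

$$f(s)=\sup\{g(\rho,\Lambda):\sigma(\rho)\le s\}, \tag{12}$$

and let $f(0)=\lim_{s\downarrow0}f(s)$.

**Theorem 1.** *Every protocol satisfies*

$$F\le N\tau\,f(\Sigma/N\tau). \tag{13}$$

*For each $s>0$, the value $F/N\tau=f(s)$ is approached as $N\to\infty$, with $\Sigma/N\tau$ asymptotically at most $s$.*

*Proof.* Two pairs can be combined by a weighted direct sum over the ancilla, which averages both $g$ and $\sigma$. So $f$ is concave and nondecreasing. It is either continuous or identically infinite.

If the sensor state always has full rank, Eq. (9) gives $\dot F\le\sum_if(\sigma_i)$. Initially $F=0$, and control channels cannot increase it. Jensen's inequality over atoms and time then gives Eq. (13).

For a general protocol, admix a fraction $\epsilon$ of the maximally mixed state initially and after each control channel. Lindblad evolution preserves full rank. As $\epsilon\to0$, $\Sigma$ converges because entropy is continuous, and $F$ is lower semicontinuous by Eq. (5). The bound therefore survives the limit.

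Attainability is Lemma 1. ∎

## III. THE STANDARD QUANTUM LIMIT AT FINITE POWER

### A. Signal Representations

We bound $f$ by writing the signal in terms of the jumps. Consider families of $d\times d$ matrices $B_{\mu\nu}$, with $0\le\mu,\nu\le r$ and $B_{\mu\nu}^\dagger=B_{\nu\mu}$. Set

$$\Phi(B)=\sum_{\mu,\nu}L_\mu^\dagger L_\nu\otimes B_{\mu\nu},\qquad W_j(R)=\sum_\nu L_\nu RB_{j\nu}\quad(j\ge1).$$

Call $B$ a *representation* if $\Phi(B)=H\otimes1$.

Scalar $B_{\mu\nu}$ give the known bounds [6–8]. Matrix-valued ones act on the purification, in the spirit of Ref. [5]. This freedom can make $W_j$ vanish in equilibrium.

**Lemma 2.** *For every representation and every pair, $g\le4\sum_j\|W_j(R)\|^2$.*

*Proof.* A representation satisfies $HR=\sum L_\mu^\dagger L_\nu RB_{\mu\nu}$. Using $\Lambda L_\mu^\dagger=L_\mu^\dagger\Lambda+K_\mu^\dagger$ and $K_0=0$,

$$\langle\Lambda H\rangle=\sum_{\mu,\nu}\mathrm{tr}\big[(L_\mu R)^\dagger\Lambda L_\nu RB_{\mu\nu}\big]+\sum_j\mathrm{tr}\big[(K_jR)^\dagger W_j\big].$$

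The first sum is real. Hence $a=2\,\mathrm{Im}\langle\Lambda H\rangle\le2\big(v\sum_j\|W_j\|^2\big)^{1/2}$. Maximizing $2a-v$ over $v$ finishes the proof. ∎

### B. Two-Level Atoms

Let $X,Y,Z$ be the Pauli matrices, and let $\sigma_\pm$ raise and lower $Z$. Take $H=Z/2$ and

$$L_z=\sqrt{\Gamma_\phi/2}\,Z,\qquad L_\downarrow=\sqrt{\gamma_\downarrow}\,\sigma_-,\qquad L_\uparrow=\sqrt{\gamma_\uparrow}\,\sigma_+.$$

Jumps of zero rate are omitted. The relaxation rates are $\Gamma_1=1/T_1=\gamma_\downarrow+\gamma_\uparrow$ and $1/T_2=\Gamma_\phi+\Gamma_1/2$.

**Theorem 2.** *Every protocol on any number of two-level atoms satisfies*

$$F\le\tfrac12T_2^2\,\Sigma. \tag{14}$$

*The constant cannot be reduced for any $T_1$, $T_2$ and $\pi$.*

*Proof.* Put $c=T_2/2$ and choose

$$B_{z0}=c\sqrt{\Gamma_\phi/2},\qquad B_{zz}=-cZ,$$

$$B_{\downarrow\downarrow}=c,\qquad B_{\uparrow\uparrow}=-c,\qquad B_{\downarrow0}=-cL_\uparrow^\dagger,\qquad B_{\uparrow0}=cL_\downarrow^\dagger.$$

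Set $B_{0j}=B_{j0}^\dagger$, and let all other $B_{jk}$ with $j,k\ge1$ vanish.

In $\Phi(B)$, the terms from $B_{\downarrow0}$, $B_{\uparrow0}$ and their adjoints cancel. The remaining terms sum to $c(\Gamma_\phi+\Gamma_1/2)Z\otimes1=H\otimes1$, plus a Hermitian term $1\otimes(\cdot)$ that we cancel with $B_{00}$. So $B$ is a representation, and

$$W_z=cZ\Delta_z,\qquad W_\downarrow=c\Delta_\downarrow,\qquad W_\uparrow=-c\Delta_\uparrow.$$

Lemma 2 and Eq. (11) give $g\le T_2^2\sum_j\|\Delta_j\|^2\le T_2^2\sigma/2$. Theorem 1 then gives Eq. (14).

For sharpness, take a qubit ancilla and let $\eta=2\det\pi$. For $0<p<1$, choose

$$\rho=\pi\otimes\pi+\tfrac12\eta p\,(\sigma_+\otimes\sigma_-+\sigma_-\otimes\sigma_+),$$

$$\Lambda=-i(\sigma_+\otimes\sigma_--\sigma_-\otimes\sigma_+).$$

Direct evaluation gives $a=\eta p$, $v=2\eta/T_2$ and $\sigma=\eta p\,\mathrm{artanh}(p)/T_2$. Thus

$$\frac{a^2}{v\sigma}=\frac{T_2^2}2\,\frac p{\mathrm{artanh}\,p}\longrightarrow\frac{T_2^2}2\qquad(p\to0).$$

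Lemma 1 realizes these values. ∎

Equations (6) and (14) together give Eq. (2).

### C. Finite Atom Number

Equation (14) is approached by spreading the available power over many atoms, each close to equilibrium. If atoms are also scarce, a stronger bound applies. We take $\pi=1/2$, as is appropriate for Zeeman splittings in a warm vapor.

**Theorem 3.** *Let $\pi=1/2$ and $\varphi(x)=x\,\mathrm{artanh}\,x$. Then*

$$f(s)\le\sup\left\{\Big(\frac{2\Gamma_\phi}{p^2}+\frac{\Gamma_1}{2q^2}\Big)^{-1}:\ \Gamma_\phi\varphi(p)+\Gamma_1\varphi(q)\le s,\ \ 0<p,q<1\right\}. \tag{15}$$

*Equality holds for all $s$ if $\Gamma_1=0$ or $\Gamma_\phi=0$. For arbitrary rates, the ratio of the two sides tends to one as $s\to0$ and as $s\to\infty$.*

*Proof.* The spin flips can be rewritten as the jumps $\sqrt{\Gamma_1/4}\,X$ and $\sqrt{\Gamma_1/4}\,Y$. For a Pauli matrix $A$, the weights $|A_{mn}|^2(r_m+r_n)/2$ form a probability distribution. Let $x_A^2$ be the mean of $[(r_m-r_n)/(r_m+r_n)]^2$ under this distribution. Put $p=x_Z$ and $q^2=(x_X^2+x_Y^2)/2$.

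The function $\varphi(\sqrt y)=\sum_{k\ge0}y^{k+1}/(2k+1)$ is convex. As in classical uncertainty relations [24], Eq. (10) and Jensen's inequality give

$$\sigma\ge\Gamma_\phi\varphi(p)+\Gamma_1\varphi(q).$$

For any anti-Hermitian $M$, Cauchy–Schwarz in the eigenbasis of $\rho$ gives

$$|\mathrm{tr}([\rho,A]M)|\le2x_A\|MR\|.$$

We apply this to two expressions for the same response:

$$4a=i\,\mathrm{tr}\big([\rho,Z]\,Z[Z,\Lambda]\big)=\mathrm{tr}\big([\rho,X][Y,\Lambda]\big)-\mathrm{tr}\big([\rho,Y][X,\Lambda]\big).$$

The first holds because $[Z,\Lambda]$ anticommutes with $Z$. The second follows from $[X,Y]=2iZ$ and the Jacobi identity.

If $p=0$ or $q=0$, then $a=0$ and $g\le0$. Otherwise, the first expression shows that the dephasing part of $v$ is at least $2\Gamma_\phi a^2/p^2$. The second shows that the spin-flip part is at least $\Gamma_1a^2/2q^2$. Since $g\le a^2/v$, Eq. (15) follows.

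Two families give the matching values. First, $\rho=(1+pX)/2$ and $\Lambda=Y$ have

$$a^2/v=T_2p^2/2,\qquad \sigma=\varphi(p)/T_2. \tag{16}$$

This attains Eq. (15) when $\Gamma_1=0$.

Second, take $\rho=(1+qX\otimes X)(1+qY\otimes Y)/4$ and $\Lambda=Y\otimes X-X\otimes Y$. Then

$$a=2q,\qquad v=2\Gamma_1+4\Gamma_\phi(1+q^2),\qquad \sigma=2\varphi(q)/T_2.$$

This attains Eq. (15) when $\Gamma_\phi=0$. For any rates, it attains the limiting value $(2\Gamma_\phi+\Gamma_1/2)^{-1}$ as $q\to1$.

Finally, Cauchy–Schwarz and $\varphi(x)\ge x^2$ show that the right side of Eq. (15) is at most $T_2^2s/2$. Equation (16) approaches this as $p\to0$. ∎

For pure dephasing, the sharp replacement for Eq. (1) is therefore

$$\delta S\ge\left|\frac{\partial S}{\partial E}\right|\frac\hbar p\sqrt{\frac2{NT_2}},\qquad p\,\mathrm{artanh}\,p=\frac{PT_2}{Nk_BT}. \tag{17}$$

Setting $p=1$ recovers the known limit for entangled atoms [4–7]. Equation (17) is strictly stronger at every finite power, and it reduces to Eq. (2) as $N\to\infty$.

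## IV. ILLUSTRATIVE SENSOR EXAMPLES

### A. Alkali Vapor Magnetometer

Model spin destruction as independent randomization of each electron spin at rate $R_{\rm sd}$, and neglect the nuclear Zeeman effect. The nuclei are then ancillas. The hyperfine interaction, spin exchange, pumping and probing are all controls. With $\gamma_e$ the electron gyromagnetic ratio, Theorem 2 gives

$$\delta B\ge\frac{R_{\rm sd}}{\gamma_e}\sqrt{\frac{2k_BT}P}. \tag{18}$$

Reference [1] quotes $10\ {\rm aT}/\sqrt{\rm Hz}$ for $10^{14}$ atoms with a 10 ms coherence time. Take $R_{\rm sd}=100\ {\rm s}^{-1}$ and $T=400$ K. This sensitivity then requires at least about $36\ \mu$W, however many atoms are used. With $10^{14}$ atoms, the large-$N$ formula (16) reaches it at $p\approx0.80$ and about $49\ \mu$W.

### B. Sensors with a Limited Supply of Pure Spins

Suppose that $\pi=1/2$ and all controls are unitary. Let the apparatus start with $n$ pure qubits, with everything else maximally mixed. Each spin reset or fresh memory bit uses one of these qubits. The total entropy can rise by at most $n\ln2$, so

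$$F\le\tfrac12(\ln2)\,nT_2^2. \tag{19}$$

A Ramsey measurement of duration $t$ yields $t^2e^{-2t/T_2}$ per pure qubit, with maximum $T_2^2/e^2$. Entanglement and error correction can thus improve the information per pure qubit by at most a factor $e^2(\ln2)/2\approx2.56$.

The magnetometer above needs about $9\times10^{15}$ pure qubits per second. If each costs one 770 nm photon, that is 2.4 mW of light.

## V. ADVANCED QUANTUM METHODS

### A. Sensing with Vanishing Dissipation

Advanced methods cannot beat Eq. (2) with two-level atoms. With more levels, the answer depends on the structure of the noise. Define

$$f_0=\min_{\Phi(B)=H\otimes1}4\sum_j\|W_j(\sqrt\pi)\|^2, \tag{20}$$

with $f_0=\infty$ if no representation exists. This is a finite linear least-squares problem. Taking a partial trace shows that $f_0=\infty$ exactly when $H$ lies outside the span of the $L_\mu^\dagger L_\nu$, the known condition for Heisenberg scaling [6, 7].

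**Theorem 4.**

*(a) If $f_0=0$, there is a constant $C$ such that $F\le C\Sigma$ for every $N$ and every protocol.*

*(b) For every $s>0$, $f(s)\ge f_0$. Hence no such constant exists if $f_0>0$.*

*(c) If only multiples of the identity commute with all the $L_j$, then $f(0)=f_0$.*

*Proof of (a).* Equation (4) gives $\Delta_j(Q\sqrt\pi)=[L_j,Q]\sqrt\pi$. The common kernel of the $\Delta_j$ therefore consists of the matrices $Q\sqrt\pi$ with $Q$ commuting with every $L_j$. On this kernel, $W_j(Q\sqrt\pi)=QW_j(\sqrt\pi)$, which vanishes for a minimizing representation.

By finite dimensionality, there is a constant $c$ such that $\sum\|W_j(R)\|^2\le c\sum\|\Delta_j(R)\|^2$ for all $d\times d$ matrices $R$. Expanding in an orthonormal basis of ancilla operators extends this to any ancilla, with the same $c$. Lemma 2 and Eq. (11) give $g\le2c\sigma$, and Theorem 1 applies.

*Proof of (b).* We construct pairs with $\sigma\to0$ in three steps.

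*Step 1: duality.* We first find a Hermitian $M$ on $\mathbb C^d\otimes\mathbb C^d$ and $d\times d$ matrices $\xi_j$ such that, for every family $B$,

$$\mathrm{tr}[M\Phi(B)]=\mathrm{Im}\sum_j\mathrm{tr}\big[\xi_j^\dagger W_j(\sqrt\pi)\big]. \tag{21}$$

Write $g_*=4\,\mathrm{tr}[M(H\otimes1)]-\sum_j\|\xi_j\|^2$.

If $f_0$ is finite, let $W_j^{\rm opt}$ be the minimizing values in Eq. (20), and put $\xi_j=-2iW_j^{\rm opt}$. By minimality, the right side of Eq. (21) vanishes whenever $\Phi(B)=0$. It is therefore a real linear function of $\Phi(B)$, which defines $M$. Evaluating at the minimizer gives $g_*=f_0$.

If $f_0=\infty$, put $\xi_j=0$ and choose $M$ orthogonal to the range of $\Phi$. Then $g_*$ can be made arbitrarily large.

*Step 2: realization near equilibrium.* Let $E_\alpha$ be the $d^2$ matrix units. Take an ancilla with basis $|0\rangle,|\alpha\rangle$, and put $G=\sum_\alpha E_\alpha\otimes|\alpha\rangle$. Choose $\zeta=\sum_\alpha\zeta_\alpha\otimes|\alpha\rangle$ so that

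$$\mathrm{tr}(\zeta^\dagger AGA')=i\,\mathrm{tr}[M(A\otimes A')]$$

for all $d\times d$ matrices $A,A'$. This is possible because each choice of matrix units $A,A'$ fixes a different entry of $\zeta$.

Define the rectangular matrices $R=\sqrt\pi\otimes|0\rangle+\sqrt\epsilon\,G$ and $V=\zeta/\sqrt\epsilon$. With $\xi_0=0$, we seek a Hermitian $\Lambda$ satisfying

$$\Lambda L_\mu R=L_\mu V-\xi_\mu\otimes|0\rangle,\qquad \mu=0,\dots,r. \tag{22}$$

Write these equations as $\Lambda\,\mathcal U=\mathcal V$, with the blocks placed side by side.

Since $G^\dagger AG=(\mathrm{tr}A)\,1$ and the $L_\mu$ are independent, $\mathcal U^\dagger\mathcal U$ is bounded below by a positive multiple of $\epsilon$. Also, for every family $B$,

$$\sum_{\mu,\nu}\mathrm{tr}\big[(\mathcal V^\dagger\mathcal U)_{\mu\nu}B_{\mu\nu}\big]=i\,\mathrm{tr}[M\Phi(B)]-\sum_j\mathrm{tr}\big[\xi_j^\dagger W_j(\sqrt\pi)\big].$$

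This is real by Eq. (21), so $\mathcal V^\dagger\mathcal U$ is Hermitian. With $\mathcal U^+=(\mathcal U^\dagger\mathcal U)^{-1}\mathcal U^\dagger$, the operator

$$\Lambda=\mathcal V\mathcal U^++(\mathcal V\mathcal U^+)^\dagger(1-\mathcal U\mathcal U^+)$$

is then Hermitian, solves Eq. (22), and has norm $O(1/\epsilon)$.

Equation (22) gives $\Lambda R=V$ and $K_jR=\xi_j\otimes|0\rangle$. For the unnormalized state $RR^\dagger$, we obtain

$$v=\sum_j\|\xi_j\|^2,\qquad a=2\,\mathrm{Im}\,\mathrm{tr}(V^\dagger HR)=2\,\mathrm{tr}[M(H\otimes1)].$$

Thus $g=g_*$ for every $\epsilon>0$.

*Step 3: entropy production.* Normalize $RR^\dagger+\epsilon^3\,1$ to obtain a full-rank state $\rho_\epsilon$. The added term changes $g$ by $O(\epsilon^3\|\Lambda\|^2)=O(\epsilon)$, so $g\to g_*$.

The state is within $O(\sqrt\epsilon)$ of $\pi\otimes|0\rangle\langle0|$, so $\mathcal D\rho_\epsilon=O(\sqrt\epsilon)$. Also $\|\ln\rho_\epsilon\|=O(\ln\epsilon^{-1})$. Therefore $\sigma=O(\sqrt\epsilon\ln\epsilon^{-1})\to0$, which proves $f(s)\ge f_0$. The last claim of (b) follows from Lemma 1.

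*Proof of (c).* By (b), we may assume that $f_0$ is finite. For any pair, project $\sqrt\rho$ onto the common kernel of the $\Delta_j$. The projection is $\sqrt\pi\otimes Q$ with $\|Q\|\le1$. By Eq. (11), the remainder has norm $O(\sqrt\sigma)$, uniformly in the ancilla. Lemma 2 gives $g\le(\sqrt{f_0}+O(\sqrt\sigma))^2$. Combine this with (b). ∎

### B. Higher Spins

*a. Longitudinal noise.* Take spin $J\ge1$, with $H=J_z$ and the single jump $L_1=\sqrt{2/T_2}\,J_z$. The operators $1,J_z,J_z^2$ are independent. Every representation therefore has $B_{11}=0$ and $B_{10}=\sqrt{T_2/8}+iA$, with $A$ Hermitian.

The minimum in Eq. (20) is at $A=0$, so $f_0=T_2/2$. The same representation gives $g\le T_2/2$ for every pair. Hence

$$f(s)=T_2/2\qquad\text{for all }s>0. \tag{23}$$

These atoms approach their ultimate sensitivity with arbitrarily little dissipation per atom. For spin $1/2$, the relation $Z^2=1$ permits the extra term $B_{zz}$ used in Theorem 2, and the effect disappears.

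For spin 1, the effect can be checked directly. Take $|\psi\rangle\propto|0\rangle+\epsilon(|1\rangle+|{-1}\rangle)$. Choose $\Lambda$ so that $K=i[J_z,\Lambda]$ is real and symmetric, with zero diagonal and

$$K_{0,\pm1}=\frac1{2\epsilon},\qquad K_{1,-1}=1-\frac1{2\epsilon^2}.$$

Then $K|\psi\rangle=|\psi\rangle$, so $a=1$ and $v=2/T_2$. Admixing a fraction $\epsilon^5$ of the maximally mixed state changes these values by $O(\epsilon)$, and gives $\sigma=O(\epsilon\ln\epsilon^{-1})$.

*b. Transverse noise.* Now let $\pi\propto1$, and suppose that the jumps include $L_1=\sqrt\gamma\,J_x$ and $L_2=\sqrt\gamma\,J_y$. A representation of $J_z$ is

$$B_{12}=-i/\gamma,\qquad B_{10}=iL_2/\gamma,\qquad B_{20}=-iL_1/\gamma,$$

together with the adjoint entries. It gives $W_1=-i\Delta_2/\gamma$ and $W_2=i\Delta_1/\gamma$. Thus $F\le2\Sigma/\gamma^2$ for every $J$. Even weak noise of this kind restores a power limit.

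## VI. OPEN CHALLENGES AND FUTURE DEVELOPMENTS

*a. Mixed relaxation.* When dephasing and spin flips are both present, Theorem 1 characterizes the optimum, but we have not evaluated it in closed form. Equation (15) is proved tight only at the two ends of the curve.

*b. Collisions.* We assumed independent, memoryless relaxation. Alkali–alkali spin destruction is covered only when it is approximated as a one-atom process. A two-body version of Lemma 2 would be the natural next step for dense vapors.

*c. Complexity.* The lower bounds on power apply to every protocol in the model. Approaching them uses many atoms, fast ideal controls and a known operating point, and Eq. (23) also uses increasingly large readout operators. It remains to find how close a sensor can come with only a laser, a cell and a photodiode.

## REFERENCES

[1] J. M. Brown and T. G. Walker, "Perspective: Practical Atom-Based Quantum Sensors," arXiv:2507.13111.

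[2] R. Alicki, Rep. Math. Phys. **10**, 249 (1976); E. A. Carlen and J. Maas, J. Funct. Anal. **273**, 1810 (2017).

[3] S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. **72**, 3439 (1994).

[4] S. F. Huelga *et al.*, Phys. Rev. Lett. **79**, 3865 (1997).

[5] B. M. Escher, R. L. de Matos Filho, and L. Davidovich, Nat. Phys. **7**, 406 (2011).

[6] R. Demkowicz-Dobrzański, J. Czajkowski, and P. Sekatski, Phys. Rev. X **7**, 041009 (2017).

[7] S. Zhou, M. Zhang, J. Preskill, and L. Jiang, Nat. Commun. **9**, 78 (2018).

[8] K. Wan and R. Lasenby, arXiv:2108.11390.

[9] S. Zhou and L. Jiang, Phys. Rev. Research **2**, 013235 (2020).

[10] P. Lipka-Bartosik and R. Demkowicz-Dobrzański, arXiv:1805.01477.

[11] P. Liuzzo-Scorpo *et al.*, arXiv:1712.08143.

[12] L. Chen and Y. Yang, arXiv:2506.09436.

[13] Y. Chu and J. Cai, arXiv:2203.05688; see also arXiv:2208.05167.

[14] I. K. Kominis, arXiv:2405.14687.

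[15] A. F. Sousa, C. H. S. Vieira, and H. M. Florez, arXiv:2604.09219.

[16] K. Yoshimura and R. Hamazaki, arXiv:2610.01112.

[17] K. Ptaszyński, T. Aslyamov, and M. Esposito, arXiv:2406.08361.

[18] E. Kwon, H.-M. Chun, H. Park, and J. S. Lee, arXiv:2411.18108.

[19] X.-M. Lu, X. Wang, and C. P. Sun, Phys. Rev. A **82**, 042103 (2010).

[20] H. Spohn, J. Math. Phys. **19**, 1227 (1978).

[21] K. Funo, N. Shiraishi, and K. Saito, New J. Phys. **21**, 013006 (2019).

[22] A. Kuzmich, N. P. Bigelow, and L. Mandel, Europhys. Lett. **42**, 481 (1998).

[23] M. Esposito and C. Van den Broeck, Europhys. Lett. **95**, 40004 (2011).

[24] A. M. Timpanaro, G. Guarnieri, J. Goold, and G. T. Landi, Phys. Rev. Lett. **123**, 090604 (2019); V. T. Vo, T. Van Vu, and Y. Hasegawa, J. Phys. A **55**, 405004 (2022).
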